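\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Dividing a Circle into Unequal Shares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $2n-2$ cuts of a circle or an interval suffice to give each of
$n$ agents any prescribed share by that agent's own measure. The bound is
sharp and settles a problem of Segal-Halevi.
\end{abstract}

\maketitle

% ===============================================================
\section{Introduction and preliminary concepts}
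% ===============================================================

General accounts of fair division are given in \cite{BT} and \cite{RW}. We
write $X$ for the circle $\mathbb{R}/\mathbb{Z}$, and $[x,y)$ for the set of
points met in passing from $x$ to $y$ in the positive direction, with $x$
included and $y$ excluded. An \emph{arc} is a set of this form, possibly
empty, or $X$ itself. By a \emph{measure} we mean a Borel probability measure
without atoms. There are $n\ge2$ \emph{agents}; agent $i$ has a measure
$\mu_i$ and a \emph{share} $w_i\ge0$, where $w_1+\cdots+w_n=1$. A
\emph{division} is a partition of $X$ into finite unions of arcs
$X_1,\dots,X_n$, and its \emph{cuts} are the points at which the owner changes.
A division is \emph{fair} if $\mu_i(X_i)\ge w_i$ for every $i$, and
\emph{precise} if $\mu_i(X_i)=w_i$ for every $i$. Divisions of the interval
$[0,1)$ are defined in the same way, except that $0$ is never counted as a
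cut. Thus a division of $X$ yields a division of $[0,1)$ with no more cuts. Let
$c(n)$ be the least number of cuts that suffices for a fair division of
$[0,1)$, whatever the measures and shares may be.

When the shares are equal, $n-1$ cuts of the interval are enough
\cite{Steinhaus}, \cite{DS}. For two agents with arbitrary shares two cuts are
enough; see \cite{SW}, \cite{BJK}. The problem of determining $c(n)$ was posed
by Segal-Halevi \cite{SH}, who showed that $c(n)\ge2n-2$ and that
$c(n)=O(n\log n)$. Crew, Narayanan and Spirkl \cite{CNS} proved that
$c(n)\le3n-4$, and stated a topological conjecture which would imply that
$c(n)=2n-2$. Theirs is the best upper bound known to us, and it leaves even
$c(3)$ undetermined. Here we prove that $c(n)=2n-2$ for all $n$. We obtain more
than this: the division can be made precise, and each agent but one receives
what is left of a single arc.

Our plan has a parallel in the work of Catarino and Higgins \cite{CH} on
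orientation-preserving mappings. They study a cycle through all the chains
obtained by cutting it. They show that orientation does not depend on the cut
\cite[Lemma~1.4]{CH}, and that an orientation-preserving mapping preserves the
order of one of these chains exactly when it has a fixed point
\cite[Theorem~4.13]{CH}. We need none of their results, but we treat a
procedure for dividing the circle in the same way. The procedure is defined on
each chain, it does not depend on the cut, and it succeeds on a given chain
exactly when the cut is a fixed point. The fixed points form the portion of the
last agent, and their measure is found by averaging. The procedure itself is
the preemptive last-come-first-served rule of queueing theory, with a separate
clock for each agent. It was suggested by the insensitivity of that rule to
service requirements \cite{Kelly}, and by the form which the ballot theorem
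takes in \cite{Takacs}.

Section~2 describes divisions in which the agents take arcs in turn. In
Section~3 we cut the circle, let the cut decide the order of the turns, and
compare the results for different cuts. In Section~4 the agents start from
random points, and we calculate the probability that a given point is fixed.
Section~5 contains the main theorem and its consequences.

We begin with some notation for chains. For $z\in X$, let $C_z$ be the chain
obtained by cutting $X$ at $z$. Its points are those of $X$, ordered as they
are met in the positive direction from the least point $z$. We identify $C_z$
with the real interval $[z,z+1)$. The following standard fact, the probability
integral transform, will be used several times.

\begin{lemma}\label{lem:uniform}
Let $\mu$ be a measure and $F$ a Borel subset of $C_z$. The functions
\[
p\longmapsto\mu(F\cap[z,p))\qquad\text{and}\qquad
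p\longmapsto\mu(F\cap[p,z+1))
\]
are continuous and monotone on $C_z$, and each carries the restriction of $\mu$
to $F$ to Lebesgue measure on $[0,\mu(F)]$. \qed
\end{lemma}

Throughout Sections~2--4 we assume that, for some constant $K$,
\begin{equation}\label{eq:standing}
w_i>0\quad\text{and}\quad\mu_i\le K\mu_j\qquad(1\le i,j\le n).
\end{equation}
This assumption is removed in Section~5. We put $N=\{1,\dots,n-1\}$. Agent $n$
will always receive whatever the members of $N$ leave behind.

% ===============================================================
\section{Sweeps on the circle}
% ===============================================================

Let $i\in N$, let $x\in X$, and let $F$ be a finite union of arcs. The
\emph{sweep} of $i$ from $x$ through $F$ is
\[
S=\{p\in X:\mu_i(F\cap[x,p))<w_i\}.
\]
In other words, $i$ sets out from $x$ and collects points of $F$, stopping on
reaching the share $w_i$ or on returning to $x$. By Lemma~\ref{lem:uniform},
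$S$ is an arc beginning at $x$ and
\begin{equation}\label{eq:take}
\mu_i(F\cap S)=\min\{w_i,\mu_i(F)\}.
\end{equation}

Now take an ordering $\pi$ of $N$ and a list of \emph{starting points}
$\bx=(x_1,\dots,x_{n-1})\in X^{n-1}$. The \emph{procedure on the circle} runs
as follows. At first all of $X$ is \emph{available}. The members of $N$ move in
the order $\pi$. If $F$ is available at the turn of $i$, and $S$ is the sweep
of $i$ from $x_i$ through $F$, then $i$ receives $X_i=F\cap S$, and
$F\setminus S$ remains available. Agent $n$ receives the set $R_\pi(\bx)$ that
is available at the end. Every cut of this division is an end point of one of
the $n-1$ sweeps. We write
\[
g_\pi(\bx)=\mu_n(R_\pi(\bx)).
\]

\begin{lemma}\label{lem:positive}
Suppose that $g_\pi(\bx)>0$, and let $F$ be the set available at the turn of
$i\in N$. Then $\mu_i(F)>w_i$ and $\mu_i(X_i)=w_i$.
\end{lemma}

\begin{proof}
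If $\mu_i(F)\le w_i$, then by \eqref{eq:take} the set left by $i$ is null for
$\mu_i$. By \eqref{eq:standing} it is null for $\mu_n$, so $g_\pi(\bx)=0$.
Hence $\mu_i(F)>w_i$, and \eqref{eq:take} gives $\mu_i(X_i)=w_i$.
\end{proof}

To find a precise division with at most $2n-2$ cuts it is therefore enough to
solve the single equation $g_\pi(\bx)=w_n$.

\begin{lemma}\label{lem:continuous}
For each ordering $\pi$, the function $g_\pi$ is continuous on $X^{n-1}$.
\end{lemma}

\begin{proof}
Let $S$ and $S'$ be the sweeps of $i$ from $x$ through $F$ and from $x'$
through $F'$. Let $J$ be a closed arc with end points $x$ and $x'$, and put
$\delta=\mu_i(F\sd F')+\mu_i(J)$. For $p\notin J$ we have
\[
\bigl|\mu_i(F\cap[x,p))-\mu_i(F'\cap[x',p))\bigr|\le\delta .
\]
So if $p\notin J$ lies in just one of $S$ and $S'$, then
$\mu_i(F\cap[x,p))$ is within $\delta$ of $w_i$. By Lemma~\ref{lem:uniform},
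the points of $F$ with this property have $\mu_i$-measure at most $2\delta$.
Consequently
\[
\mu_i\bigl((F\setminus S)\sd(F'\setminus S')\bigr)\le3\delta .
\]
The measures have no atoms and satisfy \eqref{eq:standing}. By induction on the
number of turns, it follows that
$\mu_n(R_\pi(\bx)\sd R_\pi(\bx'))\to0$ as $\bx'\to\bx$.
\end{proof}

The next result ties the different orderings together.

\begin{proposition}\label{prop:sign}
Suppose that none of the functions $g_\pi$ takes the value $w_n$. If one of
them exceeds $w_n$ at some point, then all of them exceed $w_n$ at every point.
\end{proposition}

\begin{proof}
The torus $X^{n-1}$ is connected, so by Lemma~\ref{lem:continuous} each
$g_\pi-w_n$ has constant sign. Suppose that $g_\pi>w_n$. Define $\bx$ by
letting the first agent in the order $\pi$ start at $0$, and each later agent
start where the preceding sweep ends.

We claim that the sweeps are consecutive subintervals of $[0,1)$. Suppose that
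the sweeps before that of $i$ fill $[0,x_i)$. Then the available set is
$[x_i,1)$. Lemma~\ref{lem:positive}, applied with any choice of the remaining
starting points, gives $\mu_i([x_i,1))>w_i$. So the sweep of $i$ is $[x_i,y_i)$,
where $y_i<1$ is the first point with $\mu_i([x_i,y_i))=w_i$. This proves the
claim.

Now keep $\bx$ and use any other ordering $\sigma$. The intervals $[x_i,y_i)$
are disjoint. By induction on the turns, all of $[x_i,y_i)$ is available at the
turn of $i$, and it is again the sweep of $i$. Thus
$g_\sigma(\bx)=g_\pi(\bx)>w_n$, and so $g_\sigma>w_n$ everywhere.
\end{proof}

% ===============================================================
\section{Cutting the circle}
% ===============================================================

In this section $\bx$ is a list of distinct starting points. For $z\in X$, the
\emph{procedure on the chain} $C_z$ is obtained from the procedure on the
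circle by two stipulations.
\begin{enumerate}
\item[(i)] The agents move in decreasing order of their starting points in
$C_z$. We denote this ordering by $\pi_z$.
\item[(ii)] No sweep passes the end of the chain. If $F$ is available at the
turn of $i$, then the sweep of $i$ is
\[
\{p\in[x_i,z+1):\mu_i(F\cap[x_i,p))<w_i\}.
\]
\end{enumerate}
We say that $i$ \emph{overflows} on $C_z$ if
$\mu_i(F\cap[x_i,z+1))<w_i$. In that case the sweep of $i$ is the whole of
$[x_i,z+1)$. Both procedures, and the next lemma, make sense when only some of
the members of $N$ take part.

\begin{lemma}\label{lem:compare}
Compare the procedure on $C_z$ with the procedure on the circle for the
ordering $\pi_z$.
\begin{enumerate}
\item[(a)] At every stage, the set available on the circle is contained in the
set available on $C_z$.
\item[(b)] If no agent overflows on $C_z$, then the two procedures have the
same sweeps.
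\end{enumerate}
\end{lemma}

\begin{proof}
Both parts follow by induction on the turns. For (a), a sweep can only grow
when the available set is made smaller or stipulation (ii) is dropped. For (b),
an agent who does not overflow has collected the full share by the end of the
chain, so (ii) has no effect.
\end{proof}

Let $i\in N$ and $p\in X\setminus\{x_i\}$. Choose any $z$ that does not lie
strictly between $x_i$ and $p$ on the arc $[x_i,p)$. This arc is then an
interval of $C_z$, and it is a final interval when $z=p$. Define
\[
m_i(p)=\mu_i(F\cap[x_i,p)),
\]
where $F$ is the set available at the turn of $i$ on $C_z$. We also put
$m_i(x_i)=0$. The purpose of stipulation (i) is to make the following true.

\begin{lemma}[Cutting Lemma]\label{lem:cutting}
The number $m_i(p)$ does not depend on the choice of $z$.
\end{lemma}

\begin{proof}
We use induction on the number of starting points strictly between $x_i$ and
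$p$. An agent $j$ who moves before $i$ on $C_z$ starts after $x_i$, and sweeps
only points from $x_j$ onwards. Hence $F\cap[x_i,p)$ is affected only by those
$j$ for which $x_j$ lies strictly between $x_i$ and $p$, and all such $j$ do
move before $i$. For such a $j$, the sweep of $j$ meets $[x_i,p)$ in
\[
\{q\in[x_j,p):m_j(q)<w_j\}.
\]
By induction this set does not depend on $z$. The same therefore holds for
$F\cap[x_i,p)$.
\end{proof}

We may now put
\[
L_i=\{p\in X:m_i(p)<w_i\}.
\]
This is the sweep of $i$ on the chain $C_{x_i}$, so it is an arc beginning at
$x_i$. Reading off the definitions, we obtain:

\begin{corollary}\label{cor:overflow}
For every $z\in X$, the sweep of $i$ on $C_z$ is $L_i\cap[x_i,z+1)$. If
$z\ne x_i$, then $i$ overflows on $C_z$ if and only if $z\in L_i$. \qed
\end{corollary}

For example, let $n=3$, let all three measures be Lebesgue measure, and take
$w_1=w_2=\frac14$ and $\bx=(0,\frac18)$. Then $L_2=[\frac18,\frac38)$ and
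$L_1=[0,\frac12)$. The nesting seen here is a general feature.

\begin{lemma}\label{lem:nested}
Suppose that $i\ne j$ and $x_i\in L_j$. Then either $L_j=X$ or $L_j$ properly
contains $L_i$.
\end{lemma}

\begin{proof}
On $C_{x_j}$ agent $i$ moves before agent $j$, with sweep
$S=L_i\cap[x_i,x_j)$. No point of $S$ is available to $j$, so
$m_j(p)=m_j(x_i)<w_j$ for all $p\in S$. Thus $L_j$ contains
$[x_j,x_i)\cup S$. If $x_j\in L_i$, this union is $X$. Otherwise $S=L_i$, and
the union properly contains $L_i$.
\end{proof}

Let
\[
Z(\bx)=X\setminus(L_1\cup\cdots\cup L_{n-1}).
\]
We call the members of $Z(\bx)$ the \emph{fixed points} of $\bx$. The name has
the following explanation. If no $L_i$ equals $X$, then by
Lemma~\ref{lem:nested} the maximal arcs among the $L_i$ are disjoint. The
mapping which sends each of them to its final end point, and moves no other
point, preserves orientation, and $Z(\bx)$ is its set of fixed points. Part~(a)
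of the next theorem is thus the counterpart of \cite[Theorem~4.13]{CH}.

\begin{theorem}\label{thm:fixed}
Let $\bx$ be a list of distinct starting points.
\begin{enumerate}
\item[(a)] A point $z\notin\{x_1,\dots,x_{n-1}\}$ lies in $Z(\bx)$ if and only
if no agent overflows on $C_z$.
\item[(b)] There is an ordering $\pi$ such that $R_\pi(\bx)=Z(\bx)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is immediate from Corollary~\ref{cor:overflow}. For (b), choose $i$ so
that $L_i$ is maximal under inclusion, and let $z=x_i$ and $\pi=\pi_z$.

If $L_i=X$, then nothing is available at the end of the procedure on $C_z$. By
Lemma~\ref{lem:compare}(a), $R_\pi(\bx)=\emptyset=Z(\bx)$.

Suppose that $L_i\ne X$. Then $i$ does not overflow on $C_z$. By maximality and
Lemma~\ref{lem:nested}, $z\notin L_j$ for $j\ne i$. So by
Corollary~\ref{cor:overflow} no other agent overflows, and the sweeps on $C_z$
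are $L_1,\dots,L_{n-1}$. By Lemma~\ref{lem:compare}(b) these are also the
sweeps on the circle, whence $R_\pi(\bx)=Z(\bx)$.
\end{proof}

% ===============================================================
\section{The measure of the set of fixed points}
% ===============================================================

We now choose the starting points independently at random, with $x_i$
distributed according to $\mu_i$. Let $P=\mu_1\times\cdots\times\mu_{n-1}$. For
any given $z$, the points $x_1,\dots,x_{n-1},z$ are almost surely distinct, and
we disregard the exceptions. As long as these points keep the same cyclic
order, the argument of Lemma~\ref{lem:continuous} shows that the measures of
the available sets, and the numbers $m_i(z)$, vary continuously with them. The
sets and functions considered below are therefore measurable.

Fix $z\in X$ and work on the chain $C_z$. For $i\in N$, let $E_i$ be the event
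that $i$ overflows but no agent with an earlier starting point does. The events
$E_i$ are disjoint, and by Theorem~\ref{thm:fixed}(a) their union is the event
that $z\notin Z(\bx)$. Let $G_i$ be the set available at the end of the
procedure on $C_z$ when agent $i$ is left out. It is important that $G_i$ does
not depend on $x_i$.

\begin{lemma}\label{lem:event}
The event $E_i$ occurs if and only if
\begin{equation}\label{eq:event}
x_i\in G_i\qquad\text{and}\qquad\mu_i(G_i\cap[x_i,z+1))<w_i .
\end{equation}
\end{lemma}

\begin{proof}
We compare the procedures on $C_z$ with and without agent $i$. Call $j$
\emph{late} if $x_j>x_i$ and \emph{early} if $x_j<x_i$. The late agents move
first, and have the same sweeps in both procedures. Let $H$ be the set they
leave; note that $x_i\in H$. The sweep of $i$ does not meet $[z,x_i)$. By
induction on the turns, each early agent therefore finds the same part of
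$[z,x_i)$ available in both procedures. Hence the following condition has the
same meaning in both:
\begin{itemize}
\item[$(*)$] every early agent $j$ finds a subset of $[x_j,x_i)$ of
$\mu_j$-measure at least $w_j$ available.
\end{itemize}

In the procedure without $i$, condition $(*)$ says that no early agent sweeps
the point $x_i$. So $(*)$ is equivalent to $x_i\in G_i$, and it implies that
$G_i\cap[x_i,z+1)=H\cap[x_i,z+1)$. Since $i$ overflows exactly when
$\mu_i(H\cap[x_i,z+1))<w_i$, we see that \eqref{eq:event} holds if and only if
$(*)$ holds and $i$ overflows.

In the procedure with $i$, if $i$ overflows then no point of $[x_i,z+1)$ is
available to the early agents. In that case $(*)$ says exactly that no early
agent overflows. This proves the lemma.
\end{proof}

\begin{theorem}\label{thm:average}
We have
\[
\int\mu_n(Z(\bx))\,dP(\bx)\ \ge\ w_n .
\]
Equality holds if all the functions $g_\pi$ are positive everywhere.
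\end{theorem}

\begin{proof}
Fix $z$ and $i$, and fix all the starting points other than $x_i$. This
determines $G_i$. By Lemma~\ref{lem:uniform}, the set of points $x_i$
satisfying \eqref{eq:event} has $\mu_i$-measure $\min\{w_i,\mu_i(G_i)\}$.
Integrating over the other starting points and using Lemma~\ref{lem:event}, we
get
\[
P(E_i)=\int\min\{w_i,\mu_i(G_i)\}\,dP\ \le\ w_i .
\]
It follows that
\begin{equation}\label{eq:point}
P\{\bx:z\in Z(\bx)\}=1-\sum_{i\in N}P(E_i)\ \ge\ 1-\sum_{i\in N}w_i=w_n .
\end{equation}
This holds for every $z$. Integrating with respect to $\mu_n$ and applying
Fubini's theorem gives the stated inequality.

Now suppose that every $g_\pi$ is positive everywhere. Run the procedure on the
circle with the members of $N\setminus\{i\}$ moving in the order $\pi_z$, and
with $i$ moving last. Let $F$ be the set available at the turn of $i$. Then
$\mu_i(F)>w_i$ by Lemma~\ref{lem:positive}, and $F\subseteq G_i$ by
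Lemma~\ref{lem:compare}(a). Hence $P(E_i)=w_i$ for each $i$, and equality holds
in \eqref{eq:point} for every $z$.
\end{proof}

% ===============================================================
\section{Divisions with \texorpdfstring{$2n-2$}{2n-2} cuts}
% ===============================================================

We can now solve the equation of Section~2.

\begin{lemma}\label{lem:solve}
Under assumption \eqref{eq:standing}, there are an ordering $\pi$ and a list
$\bx$ such that $g_\pi(\bx)=w_n$.
\end{lemma}

\begin{proof}
Suppose not. By the inequality in Theorem~\ref{thm:average}, there is a list
$\bx$ of distinct points with $\mu_n(Z(\bx))\ge w_n$. By
Theorem~\ref{thm:fixed}(b), $g_\pi(\bx)\ge w_n$ for some $\pi$, and our
supposition makes this inequality strict. Proposition~\ref{prop:sign} now shows
that every $g_\pi$ exceeds $w_n$ everywhere.

Applying Theorem~\ref{thm:fixed}(b) again, we find that $\mu_n(Z(\bx))>w_n$ for
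almost all $\bx$. On the other hand every $g_\pi$ is positive everywhere, so by
Theorem~\ref{thm:average} the mean of $\mu_n(Z(\bx))$ is equal to $w_n$. This
is a contradiction.
\end{proof}

From here on the measures and shares are arbitrary.

\begin{theorem}\label{thm:main}
Let $\mu_1,\dots,\mu_n$ be measures on $X$, and let $w_1,\dots,w_n\ge0$ have
sum $1$. There are an ordering $i_1,\dots,i_{n-1}$ of $N$ and arcs
$A_1,\dots,A_{n-1}$ such that the sets
\[
X_{i_k}=A_k\setminus(A_1\cup\cdots\cup A_{k-1})\quad(1\le k\le n-1),\qquad
X_n=X\setminus(A_1\cup\cdots\cup A_{n-1})
\]
satisfy $\mu_i(X_i)=w_i$ for all $1\le i\le n$. In particular, both $X$ and
$[0,1)$ have a precise division with at most $2n-2$ cuts.
\end{theorem}

\begin{proof}
If \eqref{eq:standing} holds, take $\pi$ and $\bx$ from Lemma~\ref{lem:solve},
and let $A_1,\dots,A_{n-1}$ be the sweeps of the procedure on the circle, in
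the order in which they are made. Then $\mu_n(X_n)=w_n>0$, and
Lemma~\ref{lem:positive} gives the other equalities.

In general, let $\bar\mu=(\mu_1+\cdots+\mu_n)/n$, and for $0<\varepsilon<1$ put
\[
\mu_i^\varepsilon=(1-\varepsilon)\mu_i+\varepsilon\bar\mu,\qquad
w_i^\varepsilon=(1-\varepsilon)w_i+\varepsilon/n .
\]
Since $\varepsilon\bar\mu\le\mu_i^\varepsilon\le n\bar\mu$, these satisfy
\eqref{eq:standing}. We obtain for them an ordering, arcs $A_k^\varepsilon$ and
sets $X_i^\varepsilon$ with
$\mu_i^\varepsilon(X_i^\varepsilon)=w_i^\varepsilon$. An arc is specified by
its initial point and its length, that is, by a point of the compact space
$X\times[0,1]$. Choose a sequence $\varepsilon\to0$ along which the ordering is
constant and each $A_k^\varepsilon$ converges in this sense to an arc $A_k$.
Define the $X_i$ from these arcs. As $\mu_i$ has no atoms,
$\mu_i(X_i^\varepsilon\sd X_i)\to0$. Also
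$|\mu_i^\varepsilon(B)-\mu_i(B)|\le\varepsilon$ for every Borel set $B$. Hence
$\mu_i(X_i)=\lim w_i^\varepsilon=w_i$.

Finally, every cut is an end point of one of the $n-1$ arcs $A_k$.
\end{proof}

The matching lower bound is due to Segal-Halevi \cite{SH}. We include the short
argument, which applies to the circle as well.

\begin{proposition}\label{prop:lower}
There are measures and shares for which every fair division of $[0,1)$, or of
$X$, has at least $2n-2$ cuts.
\end{proposition}

\begin{proof}
Split $[0,1)$ into consecutive intervals $J_0,I_1,J_1,\dots,I_{n-1},J_{n-1}$ of
equal length. For $i\in N$ let $\mu_i$ be uniform on $I_i$, and let $\mu_n$ be
uniform on $J_0\cup\cdots\cup J_{n-1}$. Take positive shares with $w_n>1-1/n$.
In a fair division $X_i$ meets $I_i$ for each $i\in N$. Moreover $X_n$ meets
every $J_k$, because $\mu_n(J_k)=1/n$. We can therefore choose a point in each
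of the $2n-1$ intervals so that consecutive points have different owners.
\end{proof}

Theorem~\ref{thm:main} and Proposition~\ref{prop:lower} together answer the
question of \cite{SH}.

\begin{theorem}
For all $n\ge2$, $c(n)=2n-2$. The least number of cuts that always suffices is
also $2n-2$ if the interval is replaced by the circle, or fair divisions by
precise divisions, or both. \qed
\end{theorem}

Since the division in Theorem~\ref{thm:main} is precise, $2n-2$ cuts also
suffice when the $\mu_i$ measure burdens and we require $\mu_i(X_i)\le w_i$.
The form of the division gives a version for a finite cycle too. In it, the
error for an agent does not grow with the number of arcs that the agent
receives.

\begin{corollary}
Let $t$ indivisible objects be arranged in a cycle, and let $v_1,\dots,v_n$ be
probability distributions on them. For any shares $w_1,\dots,w_n$, the objects
can be divided into sets $Y_1,\dots,Y_n$, using at most $2n-2$ cuts, so that
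\[
v_i(Y_i)\ge w_i-2\max_{1\le s\le t}v_i(s)\qquad(1\le i\le n).
\]
\end{corollary}

\begin{proof}
Represent the objects by $t$ consecutive arcs which partition $X$. Let $\mu_i$
spread the mass $v_i(s)$ uniformly over the arc of object $s$, and apply
Theorem~\ref{thm:main}. Replace each $A_k$ by the arc $A_k'$ formed by the
objects lying wholly inside it. Define the $Y_i$ from the $A_k'$ as the $X_i$
were defined from the $A_k$. Then $Y_n\supseteq X_n$ and
$Y_{i_k}\supseteq X_{i_k}\cap A_k'$. Since $A_k\setminus A_k'$ meets at most
two objects, the result follows.
\end{proof}

\begin{remark}
The conjecture of \cite{CNS} concerns splitting the agents into two groups and
the circle into two arcs, one for each group. It would give $c(n)=2n-2$ by
induction on $n$. Our proof places all the arcs at once, and it neither uses
nor decides that conjecture.
\end{remark}

\begin{thebibliography}{99}

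\bibitem{BJK}
S.~J.~Brams, M.~A.~Jones and C.~Klamler,
\emph{Proportional pie-cutting},
Internat. J. Game Theory \textbf{36} (2008), 353--367.

\bibitem{BT}
S.~J.~Brams and A.~D.~Taylor,
\emph{Fair Division: From Cake-Cutting to Dispute Resolution},
Cambridge University Press, 1996.

\bibitem{CH}
P.~M.~Catarino and P.~M.~Higgins,
\emph{The monoid of orientation-preserving mappings on a chain},
Semigroup Forum \textbf{58} (1999), 190--206; arXiv:2611.20987.

\bibitem{CNS}
L.~Crew, B.~Narayanan and S.~Spirkl,
\emph{Disproportionate division},
Bull. London Math. Soc. \textbf{52} (2020), 885--890.

\bibitem{DS}
L.~E.~Dubins and E.~H.~Spanier,
\emph{How to cut a cake fairly},
Amer. Math. Monthly \textbf{68} (1961), 1--17.

\bibitem{Kelly}
F.~P.~Kelly,
\emph{Reversibility and Stochastic Networks},
Wiley, 1979.

\bibitem{RW}
J.~Robertson and W.~Webb,
\emph{Cake-Cutting Algorithms: Be Fair If You Can},
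A~K~Peters, 1998.

\bibitem{SH}
E.~Segal-Halevi,
\emph{Cake-cutting with different entitlements: How many cuts are needed?},
J. Math. Anal. Appl. \textbf{480} (2019), 123382.

\bibitem{Steinhaus}
H.~Steinhaus,
\emph{The problem of fair division},
Econometrica \textbf{16} (1948), 101--104.

\bibitem{SW}
W.~Stromquist and D.~R.~Woodall,
\emph{Sets on which several measures agree},
J. Math. Anal. Appl. \textbf{108} (1985), 241--248.

\bibitem{Takacs}
L.~Tak\'acs,
\emph{Combinatorial Methods in the Theory of Stochastic Processes},
Wiley, 1967.

\end{thebibliography}

\end{document}
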